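\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Graph surgery and pseudoisotopy]{Graph surgery and pseudoisotopy:\\
a proof without clasper calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botvinnik and Watanabe proved that the classes in
$\pi_{k(d-3)}B\Diff_\partial(X^d)$ given by surgery on trivalent graphs lift
to families of $h$-cobordisms with a single pair of handles. We give a short
proof of the full statement, for all $d\ge4$ at once. The point is that a
graph surgery bundle becomes trivial after surgery on one constant unknotted
sphere. The trace of this surgery, followed by a cancelling handle, is the
required lift.
\end{abstract}

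\maketitle

\section{Introduction}

Let $X$ be a smooth manifold of dimension $d\ge4$. Let
$\Gamma\subset\operatorname{int}X$ be a connected trivalent graph with
$2k\ge2$ vertices, and let $N$ be any compact regular neighbourhood of
$\Gamma$. Put
\[
 n=k(d-3),\qquad
 (p,q)=\begin{cases}(1,\,d-2)& d\text{ even},\\
 (\frac{d-1}2,\,\frac{d-1}2)& d\text{ odd}.\end{cases}
\]
Watanabe's surgery on $\Gamma$, recalled in Section~3, produces an $X$-bundle
\[
 E^\Gamma\longrightarrow B_\Gamma=\prod_v S^{n_v},\qquad \sum_v n_v=n,
\]
which is a product outside $N$. Here $v$ runs over the vertices. Let
$\kappa\colon B_\Gamma\to\bigwedge_vS^{n_v}=S^n$ be the collapse map.

Write $\Diff_\sqcup(X\times I)$ for the group of pseudoisotopies, the
diffeomorphisms that are the identity near $X\times0\cup\partial X\times I$.
Restriction to the top face $X\times1$ induces
\[
 \partial_*\colon\pi_nB\Diff_\sqcup(X\times I)\longrightarrow
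 \pi_nB\Diff_\partial(X).
\]

\begin{theorem}
There is a pointed bundle $E\to S^n$ with fibre $X$ and structure group
$\Diff_\partial(X)$ such that the following hold.
\begin{enumerate}
\item[(A)] $E^\Gamma\cong\kappa^*E$, and $E^\Gamma$ is oriented bundle bordant
to $E$. Thus $[E]\in\pi_nB\Diff_\partial(X)$ is the class given by surgery on
$\Gamma$.
\item[(B)] $E$ is the top face of a pointed $(X\times I)$-bundle $W\to S^n$
with structure group $\Diff_\sqcup(X\times I)$, so $[E]=\partial_*[W]$. The
bundle $W$ is obtained from the product bundle by attaching one constant
$p$-handle and one family of $(p+1)$-handles. In each fibre the two handles
cancel geometrically after an isotopy.
\item[(C)] $E$ is obtained from $S^n\times X$ by fibrewise surgery on a family
of framed links $h_s\colon S^p\sqcup S^q\to N$, $s\in S^n$. Each $h_s$ is
isotopic to the Hopf link, and $h_s|_{S^q}$ does not depend on $s$.
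\end{enumerate}
\end{theorem}

\subsection*{Previous work}
This is the main theorem of Botvinnik and Watanabe
\cite[Theorems 1.3 and 2.3]{BW}. The bundles $E^\Gamma$ are due to Watanabe
\cite{W09,W18,W21}, who modelled them on Goussarov--Habiro clasper surgery and
detected them by Kontsevich's classes. A lift in bordism was pointed out by
Teichner; see \cite[Theorem 9.3]{W20}. For the theta graph in dimension four,
Kosanovi\'c \cite{K} and, in $S^4$, Gay \cite{G26} have since identified the
resulting diffeomorphisms explicitly.

The only proof of the general theorem known to me is that of
\cite[\S\S3--5]{BW}. It rewrites graph surgery as surgery on a family of framed
links with $12k$ components. It then develops a calculus of handle slides in
families and uses it, in an induction, to split off $6k$ Hopf links. A second
induction replaces $B_\Gamma$ by a sphere, and finally a handle is traded. The
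argument is written out for even $d$, and the changes for odd $d$ are
indicated.

\subsection*{What is new}
The new ingredient is the following observation.
\begin{quote}
\emph{Surgery on a single constant unknotted sphere, parallel to a leaf on a
non-separating edge of $\Gamma$, makes the whole bundle $E$ trivial.}
\end{quote}
Statements (B) and (C) are read off from the trivialisation. We never describe
the moving sphere explicitly, and so the $12k$-component link, the handle
slides and the first induction all disappear. Both parities of $d$ are treated
together. The only property of the Borromean rings that we use is that they are
Brunnian, so the theorem also holds for arbitrary Brunnian vertex families
(Section~5).

Three ideas are borrowed. That a clasper with a capped leaf acts trivially is
basic in Goussarov--Habiro theory \cite{H}. Lemma~\ref{clasp} is an abstract
form of Watanabe's passage from a product of spheres to a sphere
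(\cite{Wcor}, \cite[\S5.1]{BW}). The relation between families of spheres and
pseudoisotopies with one handle pair appears in \cite{G21,BW,K}. No result of
these papers is assumed. We use only standard facts: the classification of
bundles, the Puppe sequence, the disc theorem, and the cancellation of two
handles whose attaching and belt spheres meet transversely in one point
\cite[Theorem 5.4]{M}.

\section{Brunnian families}

Manifolds are smooth and corners are rounded without comment. A \emph{framed
$i$-sphere} in an $m$-manifold is an embedded $S^i\times D^{m-i}$, taken up to
reflections of the factors. For a framed sphere $L\subset X$, let $X_L$ be the
result of surgery on $L$. The piece glued in is the \emph{dual} framed sphere
$L^*\subset X_L$, and surgery on $L^*$ returns $X$.

Let $M$ be a compact $d$-manifold. A \emph{family on $M$} over a pointed closed
manifold $S$ is a smooth bundle of compact $d$-manifolds over $S$, with
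compatible identifications of the fibrewise boundary with $S\times\partial M$
and of the base fibre with $M$. It is \emph{trivial} if it is isomorphic to
$S\times M$, respecting both identifications. Isomorphism classes of families
are pointed homotopy classes of maps
\[
 S\longrightarrow\B(M):=\coprod_{[M']}B\Diff_\partial(M').
\]
Here $M'$ runs over the compact manifolds with boundary $\partial M$, up to
diffeomorphism relative to the boundary, and the base point is given by $M$. We
allow $M'\ne M$ because $S$ may be $S^0$.

If $M\subset P$ has codimension zero, a family on $M$ gives a family on $P$ by
gluing in the constant complement. (If $M$ touches $\partial P$, first add an
external collar to $P$.) Likewise, families $f_1,f_2$ over $S_1,S_2$ on
disjoint $M_1,M_2\subset P$ give a family $f_1\sqcup f_2$ on $P$ over
$S_1\times S_2$. These operations respect isomorphisms and can be performed in
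stages.

Suppose that $M$ comes with some disjoint framed spheres in $\partial M$,
called \emph{leaves}. For a leaf $\ell$, let $M^\ell$ be $M$ with a
$d$-dimensional handle attached along $\ell$. A family on $M$ is
\emph{Brunnian} if it becomes trivial on $M^\ell$ for every leaf $\ell$. A
\emph{cap} for $\ell$ in $P\supset M$ is an extension of the inclusion to an
embedding $M^\ell\to P$. The definitions give at once:
\begin{quote}
$(*)$ If some leaf of $M$ has a cap in $P$, then every Brunnian family on $M$
becomes trivial on $P$. The trivialisation can be taken to be the identity
outside the image of $M^\ell$.
\end{quote}

\begin{lemma}\label{clasp}
Let $M_1,M_2$ be disjoint submanifolds of a compact $d$-manifold $P$, carrying
Brunnian families $f_1,f_2$ over $S^a,S^b$, where $a,b\ge0$. Suppose that one
leaf of each $M_i$ has a cap in $P$, which is allowed to meet the other
submanifold. Suppose that all remaining leaves lie in $\partial P$, and take
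them as the leaves of $P$. Then the family $f_1\sqcup f_2$ on $P$ is the
pullback of a Brunnian family $g$ over $S^{a+b}$ along the collapse
$c\colon S^a\times S^b\to S^{a+b}$.
\end{lemma}

\begin{proof}
On the two axes of $S^a\times S^b$, the family $f_1\sqcup f_2$ is $f_1$ alone
and $f_2$ alone. Both are trivial on $P$ by $(*)$. By homotopy extension,
$f_1\sqcup f_2\simeq g\circ c$ for some $g\colon S^{a+b}\to\B(P)$.

Let $\ell$ be a leaf of $P$, say one from $M_1$. In $P^\ell$ the submanifolds
$M_1^\ell$ and $M_2$ are disjoint. So we may trivialise $f_1$ on $M_1^\ell$
without disturbing $f_2$. What remains is pulled back from $f_2$ alone, which
is already trivial on $P$. Hence $g\circ c$ is null-homotopic in
$Z=\B(P^\ell)$.

Now consider the Puppe sequence of pointed homotopy sets
\[
 [\Sigma(S^a\times S^b),Z]\to[\Sigma(S^a\vee S^b),Z]\to[S^{a+b},Z]
 \xrightarrow{c^*}[S^a\times S^b,Z].
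\]
The first map is onto, since $(x,y)$ is the image of
$\mathrm{pr}_1^*x\cdot\mathrm{pr}_2^*y$. So $c^*$ has trivial kernel, and $g$
itself is null-homotopic in $Z$. Thus $g$ is Brunnian.
\end{proof}

\section{The definition of graph surgery}

This section recalls the construction of \cite[\S2]{BW} and
\cite{W09,W18,W21}, and fixes coordinates.

\subsection*{Edges}
Since $p+q=d-1$, we can write
\[
 S^d=U_-\cup\bigl(S^p\times S^q\times[-1,1]\bigr)\cup U_+,
\]
where $U_-=S^p\times D^{q+1}$ and $U_+=D^{p+1}\times S^q$. Remove a small open
ball around a point $(x_0,y_0,0)$ of the middle piece. What is left is a ball
$C$ containing the framed \emph{Hopf link} $U_-\sqcup U_+$. The rest of the
segment $(x_0,y_0)\times[-1,1]$ consists of two arcs joining $U_\pm$ to
$\partial C$. Fix small discs $D^p\subset S^p$ and $D^q\subset S^q$ far from
$x_0$ and $y_0$. The leaves of $U_-$ and $U_+$ are
\[
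 \ell_-=S^p\times D^q\times\{-1\},\qquad \ell_+=D^p\times S^q\times\{1\}.
\]
We need three elementary properties of this model.
\begin{enumerate}
\item[(H1)] The leaf $\ell_-$ of $U_-$ has the cap
$(S^p\times[-1,1]\cup D^{p+1})\times D^q$ in $C$. This cap runs through $U_+$
and misses the two arcs. The same holds for $\ell_+$ by symmetry.
\item[(H2)] The parallel copies of the leaves,
\[
 K=S^p\times D^q\times[-\tfrac23,-\tfrac13],\qquad
 L=D^p\times S^q\times[\tfrac13,\tfrac23],
\]
miss $U_\pm$ and the arcs, and form a framed link isotopic to $U_-\sqcup U_+$.
Indeed, $K$ and $U_-$ are both products of $S^p$ with a subdisc of the disc
$D^{q+1}\cup S^q\times[-1,-\frac14]$, and similarly for $L$ and $U_+$.
\item[(H3)] Surgery on both components of the Hopf link gives $C$ again,
relative to $\partial C$, and the dual link is a Hopf link. Indeed, the surgery
interchanges the two end pieces of $S^d$. If $\rho$ is a reflection of $S^p$
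fixing $x_0$, then $(x,y,t)\mapsto(\rho x,y,-t)$ extends to a diffeomorphism
from the result to $S^d$ taking the dual link to $U_-\sqcup U_+$. It preserves
the orientation of the middle piece, so it can be isotoped there to be the
identity on the removed ball.
\end{enumerate}

For each edge $e$ of $\Gamma$, choose a copy $C_e\subset\operatorname{int}N$ of
$C$ around a middle segment of $e$, these balls being disjoint. Replace the
segment by $U_-\sqcup U_+$ and the two arcs. For even $d$ this is done so that
both $U_-$ and $U_+$ occur at each vertex. The graph falls apart into $2k$
Y-shaped pieces. Thickening their one-dimensional parts gives disjoint
handlebodies $V_v\subset\operatorname{int}N$. Each $V_v$ is a boundary
connected sum of three pieces $U_\pm$, and has three leaves.

\subsection*{Vertices}
Let $p_1,p_2,p_3$ be the dimensions of the leaves of $V_v$. Put
\[
 q_i=d-1-p_i,\qquad n_v=p_1+p_2+p_3-d\ge0 .
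\]
Then $\sum_vn_v=3k(d-1)-2kd=n$. The handlebody $V_v$ is the exterior of the
standard framed string link $\bigsqcup_iD^{q_i}\times D^{p_i+1}\subset D^d$,
and its leaves are the sides $D^{q_i}\times S^{p_i}$ of the strings. So
attaching a handle to a leaf amounts to deleting that string from the link.

The \emph{Borromean family} $\beta_v$, described below, is a family of framed
string links over $S^{n_v}$, based at the standard link. The exteriors of these
links, with boundaries identified by the framings, form a family $f_v$ on
$V_v$. Graph surgery is the family
\[
 E^\Gamma=\bigsqcup_vf_v\quad\text{on }X.
\]
(The gluing maps $\alpha$ in \cite[\S2]{BW} encode $f_v$: they compare its
boundary identification with a trivialisation of the bundle of exteriors.)

\begin{lemma}[The classical Brunnian property]\label{borr}
Each $f_v$ is Brunnian.
\end{lemma}

\begin{proof}
We recall $\beta_v$ and check that it becomes null-homotopic when a string is
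deleted. A free null-homotopy suffices, because the domain is a sphere.

For $\R^d=\R^{r_1}\times\R^{r_2}\times\R^{r_3}$, the Borromean rings are the
boundaries of the discs
\[
 \Delta_i=\{x_i=0,\ \tfrac14|x_{i+1}|^2+|x_{i+2}|^2\le1\},\qquad i\in\Z/3 .
\]
Place these in $D^d$ away from a standard string link, and join $\Delta_i$ to
the $i$-th string by a thin band that meets nothing else. Pushing each framed
string across its band and disc gives the framed Borromean string link
$\lambda$. The disc $\Delta_i$ misses $\partial\Delta_{i+1}$, since a common
point would have both $|x_{i+2}|\le1$ and $|x_{i+2}|=2$. So once string $i+2$
is deleted, we can push back string $i$ and then string $i+1$. Thus every
two-component sublink of $\lambda$ is isotopic to the standard one, as a framed
link and relative to a collar of $\partial D^d$.

If $n_v=0$, then $r_i=p_i$ and $\beta_v$ consists of the standard link and
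$\lambda$, so we are done.

If $n_v>0$, order the leaves so that $p_2=q$, and take
$(r_1,r_2,r_3)=(p_1,p_2-n_v,p_3)$. The second string of $\lambda$ has dimension
$q_2+n_v$. Sweep it out by a $D^{n_v}$-family of framed $q_2$-discs with common
boundary, those over $\partial D^{n_v}$ lying in the collar. Close this up to
an $S^{n_v}$-family by the same sweep-out of the standard string, pushed into
the collar. Together with the first and third strings this is $\beta_v$, up to
a homotopy that moves its base point to the standard link. This recipe applies
to any string link that is standard in the collar. It is continuous, it
commutes with deleting strings, and it turns the standard link into a
null-homotopic family. So it turns the isotopies above into the required
null-homotopies.
\end{proof}

\section{Proof of the theorem}

\subsection*{Step 1. Assemble along a spanning tree: proof of (A)}
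For a subtree $T\subset\Gamma$ put
\[
 M_T=\bigcup_{v\in T}V_v\ \cup\ \bigcup_{e\in T}C_e .
\]
Its leaves are those leaves of the $V_v$, $v\in T$, that belong to edges
outside $T$. We claim that the family $\bigsqcup_{v\in T}f_v$ on $M_T$ is
pulled back from a Brunnian family over the sphere $\bigwedge_{v\in T}S^{n_v}$.

For a single vertex this is Lemma~\ref{borr}. If an edge $e$ joins $T$ to a new
vertex $w$, apply Lemma~\ref{clasp} to the disjoint submanifolds $M_T$ and
$V_w$ of $M_T\cup C_e\cup V_w$. The two leaves in $C_e$ have caps by (H1). This
proves the claim by induction.

Now let $T$ be a spanning tree and put $M=M_T$. We obtain a Brunnian family $g$
on $M$ over $S^n$. Let $E\to S^n$ be the family that $g$ gives on $X$. Then
$E^\Gamma\cong\kappa^*E$. As $n\ge1$, the base $S^n$ is connected, so $E$ has
fibre $X$ and structure group $\Diff_\partial(X)$.

The product of spheres $B_\Gamma$ bounds, and $\kappa$ has degree one. Hence
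$\kappa$ and the identity of $S^n$ give the same element of
$\Omega^{SO}_n(S^n)=\Omega_n^{SO}\oplus\Z$. Pulling $E$ back over a bordism
between them proves (A).

\subsection*{Step 2. One surgery trivialises $E$}
The graph has $3k$ edges and $T$ has $2k-1$, so there is an edge $e\notin T$.
Both leaves $\ell_\pm\subset C_e$ are leaves of $M$. The Hopf link
$K\sqcup L\subset C_e$ of (H2) is disjoint from $M$, so it lies in the product
part of $E$. Fibrewise surgery on $L$ gives a bundle $E_L$, which is the family
that $g$ gives on $X_L\supset M$.

The surgery glues in
$L^*=\partial\bigl(D^p\times[\frac13,\frac23]\bigr)\times D^{q+1}$. So in $X_L$
the leaf $\ell_+$ of $M$ has the cap
\[
 \bigl(D^p\times S^q\times[\tfrac23,1]\bigr)\ \cup\
 \bigl(D^p\times\{\tfrac23\}\times D^{q+1}\bigr).
\]
This meets $M$ only in $\ell_+$, and it misses $K$. By $(*)$ there is a
trivialisation
\[
 \tau_s\colon(E_L)_s\xrightarrow{\ \cong\ }X_L,\qquad s\in S^n,
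\]
which is the identity near $K$, outside $N$, and on the whole fibre over the
base point $s_0$.

\subsection*{Step 3. Add a cancelling handle: proof of (B)}
The manifold $X_L$ contains the framed $(q+1)$-sphere
\[
 R=\bigl(D^p\times D^{q+1}\bigr)\cup
   \bigl(D^p\times S^q\times[-1,\tfrac13]\bigr)\cup
   \bigl(D^p\times\{\tfrac13\}\times D^{q+1}\bigr),
\]
whose first piece lies in $U_-$ and whose last piece lies in $L^*$. It is the
spanning disc of the unknot $L$, closed up by the surgery. The cores of $R$ and
$L^*$ meet transversely in one point.

We build $W$ from the top down. Start with $E\times I$, and attach a
$(q+1)$-handle along $L$ to the lower end of each fibre. The new lower end is
$E_L$, which we identify with $S^n\times X_L$ by $\tau$. Using this
identification, attach a $(q+2)$-handle along $R$ in each fibre. The result is
a bundle $W$ of cobordisms. Its top is $E$, its side is the product with fibre
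$\partial X\times I$, and its bottom is the product $S^n\times(X_L)_R$.

Since $\tau_{s_0}$ is the identity, the two handles cancel over $s_0$. So there
is a diffeomorphism $W_{s_0}\cong X\times I$ that is the identity on the top
and on the side. Use its restriction to identify $(X_L)_R$ with $X\times0$.
Then $W$ is a pointed bundle with fibre $X\times I$ and structure group
$\Diff_\sqcup(X\times I)$, and its top face is the pointed bundle $E$.

Now read the handles from the bottom up. The fibres have dimension $p+q+2$. So
the $(q+2)$-handle becomes a constant $p$-handle with belt sphere $R$, and the
$(q+1)$-handle becomes a $(p+1)$-handle attached along
$\tau_s(L^*)\subset X_L$. A path from $s$ to $s_0$ gives an isotopy from
$\tau_s(L^*)$ to $L^*$, which is in cancelling position with $R$. This proves
(B).

\subsection*{Step 4. Use the other component as well: proof of (C)}
Let $E_{K,L}$ be obtained from $E$ by fibrewise surgery on both $K$ and $L$. As
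$\tau$ is the identity near $K$, it induces a trivialisation
$E_{K,L}\cong S^n\times X_{K,L}$ that is the identity on $K^*$. Undoing the two
surgeries, we see that $E$ is obtained from $S^n\times X_{K,L}$ by fibrewise
surgery on
\[
 h_s=\tau_s(L^*)\sqcup K^* .
\]
Here $\tau_s(L^*)$ is a framed $p$-sphere and $K^*$ is a constant framed
$q$-sphere. By (H2) and (H3), there is a diffeomorphism $X_{K,L}\cong X$ that
is the identity outside $C_e$ and takes $h_{s_0}$ to a Hopf link. Under it
every $h_s$ lies in $N$, because $\tau$ is the identity outside $N$. Every
$h_s$ is isotopic to $h_{s_0}$, because $S^n$ is connected. This proves (C).
\qed

\section{Complements}

\subsection*{Independence of choices}
The condition $\kappa^*E\cong E^\Gamma$ determines $E$ up to the identification
of its base fibre. So the theorem applies to every class obtained by factoring
the classifying map of $E^\Gamma$ through $\kappa$.

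To see this, suppose that $\kappa^*E\cong\kappa^*E'$. Restrict to the component
$B'$ of $B_\Gamma$ on which no $S^0$-coordinate is the base point. This is a
product of spheres of positive dimension; let $A$ be its $(n-1)$-skeleton.
After re-identifying the base fibre of $E'$, the isomorphism over $B'$ is
pointed. Put $Z=B\Diff_\partial(X)$. The group $\pi_nZ$ acts on $[B',Z]$
through the top cell, and $\kappa^*$ is the orbit map of the constant map. The
suspension $\Sigma B'$ splits as $\Sigma A\vee S^{n+1}$, so the Puppe sequence
shows, as in Lemma~\ref{clasp}, that the stabiliser is trivial. Hence
$[E]=[E']$.

Changing the identification of the base fibre by $\phi\in\Diff_\partial(X)$ is
harmless. In (B) one changes the identifications of $W_{s_0}$ and of the bottom
of $W$ by $\phi\times\mathrm{id}$ and $\phi$.

\subsection*{Other graphs and other indices}
Section~4 uses only that the graph is connected and is not a tree, that the
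vertex families are Brunnian families over spheres, and that $n=\sum n_v\ge1$.
So the theorem holds for vertices of any valence carrying any such families.
The dimensions $p,q\ge1$, with $p+q=d-1$, may also vary from edge to edge. Any
non-separating edge can serve as $e$, and $K$ and $L$ can exchange roles. Each
such edge therefore gives a lift with indices $(p,p+1)$ and a lift with indices
$(q,q+1)$. For even $d$, for example, Watanabe's classes also have lifts with
indices $(d-2,d-1)$.

\subsection*{Positive scalar curvature}
The applications to positive scalar curvature in \cite[\S6]{BW} are deduced
there from (B) and the inequality $p+1\le d-2$, by the fibrewise surgery
theorem of \cite{BHSW}. That deduction applies unchanged to the bundle $W$
constructed here.

\end{document}
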